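\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}

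\title[Mean-field limit of the hyperbolic $O(N)$ linear sigma model]
{A short proof of the mean-field limit for\\ the hyperbolic $O(N)$ linear sigma model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorems of R.~Liu, S.~Liu, and Oh on the large $N$ limit of the hyperbolic $O(N)$ linear sigma model on $\T^2$, for general and for Gibbsian initial data. The $N$-component system and its mean-field limit are treated as a single equation. We solve it globally by bounding the energies of all sharp frequency truncations at once, in place of the $I$-method. Convergence then follows from one stability estimate and one law of large numbers. The argument also lowers the regularity required for the global results from $s>\frac45$ to $s>\frac12$, and gives the rate $N^{-\frac12}$ on every bounded time interval for general data with four moments.
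\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hyperbolic $O(N)$ linear sigma model}

Fix $m>0$, and let $\xi_1,\xi_2,\dots$ be independent space-time white noises on $\R_+\times\T^2$, where $\T^2=(\R/2\pi\Z)^2$. We are concerned with the hyperbolic $O(N)$ linear sigma model, formally given by
\begin{equation}\label{NLW}
(\dt^2+\dt+m-\Delta)u_{N,j}=-\frac1N\sum_{k=1}^N u_{N,k}^2u_{N,j}+\sqrt2\,\xi_j,\qquad j=1,\dots,N,
\end{equation}
and with its convergence, as $N\to\infty$, to the mean-field stochastic damped wave equation
\begin{equation}\label{MF}
(\dt^2+\dt+m-\Delta)u_j=-\E[u_j^2]\,u_j+\sqrt2\,\xi_j.
\end{equation}

The large $N$ limit of the parabolic counterpart of \eqref{NLW} was established by Shen, Smith, Zhu, and Zhu \cite{SSZZ}. For the scalar wave equation, the local theory is due to Gubinelli, Koch, and Oh \cite{GKO}. Together with Tolomeo \cite{GKOT}, they proved global well-posedness for $s>\frac45$ by combining the $I$-method with a Gronwall argument.

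R.~Liu, S.~Liu, and Oh \cite{LLO} proved that the renormalized versions of \eqref{NLW} and \eqref{MF} are globally well-posed, and that the first converges to the second, both for general data and at the Gibbs equilibrium. They adapt the method of \cite{GKOT} to each equation separately, and obtain convergence from five laws of large numbers and an iteration of the local theory. In the Gibbsian case they also use a Wasserstein bound of Delgadino and Smith \cite{DS}. The later work \cite{CLL} relies on the same arguments, and we know of no other proof.

Our purpose is to prove all four theorems of \cite{LLO} by a shorter and more elementary route. No result from the papers just mentioned is used in our proofs.

\subsection{Large $N$ limit for general initial data}

Write $\LL=\dt^2+\dt+m-\Delta$, $\vec v=(v,\dt v)$, and $\HH^s=H^s(\T^2)\times H^{s-1}(\T^2)$. Let $\mu_1$ be the centered Gaussian measure with covariance $(m-\Delta)^{-1}$, and let $\mu_0$ be the white noise measure. Let $(\phi_j^{(0)},\phi_j^{(1)})$, $j\in\N$, be independent pairs with law $\mu_1\otimes\mu_0$, independent of the noises. We denote by $\Psi_j$ and $\Phi_j$ the solutions of $\LL Z=\sqrt2\,\xi_j$ with initial data $(0,0)$ and $(\phi_j^{(0)},\phi_j^{(1)})$, respectively. Throughout the paper, \emph{either $Z_j=\Psi_j$ for all $j$, or $Z_j=\Phi_j$ for all $j$}.

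With the first order expansion $u_{N,j}=Z_j+v_{N,j}$ (see \cite{BO96,DPD}), the renormalized version of \eqref{NLW} is
\begin{equation}\label{vN}
\LL v_{N,j}=-\frac1N\sum_{k=1}^N F_{jk}(v_{N,j},v_{N,k}),\qquad j=1,\dots,N,
\end{equation}
where, in terms of the Wick products constructed in Lemma~\ref{LEM:sto},
\[
F_{jk}(f,g)=\big(g^2+2Z_kg+\wick{Z_k^2}\,\big)f+g^2Z_j+2\,\wick{Z_kZ_j}\,g+\wick{Z_k^2Z_j}\,.
\]
With $u_j=Z_j+v_j$, the renormalized version of \eqref{MF} is
\begin{equation}\label{vMF}
\LL v_j=-\E\big[v_j^2+2Z_jv_j\big](v_j+Z_j).
\end{equation}
As in \cite{LLO}, the expectation is read as an integral $\E'$ over an independent copy $(v',Z')$ of $(v_j,Z_j)$. In particular, $\E[Z_jv_j]Z_j$ means $\E'[(Z'Z_j)v']$. Solutions are understood in the Duhamel sense.

\begin{theorem}\label{THM:GWP1}
Let $\frac12\le s<1$ and $N\in\N$. Almost surely, the following holds for all initial data in $(\HH^s)^N$.

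\smallskip\noindent
\textup{(i)} For some $\tau>0$, the system \eqref{vN} has a unique solution in $C([0,\tau];\HH^s)^N$.

\smallskip\noindent
\textup{(ii)} If $s>\frac12$, it has a unique solution in $C(\R_+;\HH^s)^N$.
\end{theorem}

\begin{theorem}\label{THM:GWP2}
Let $\frac12\le s<1$, $2\le p<\infty$, and $\vec v_j(0)\in L^p(\Omega;\HH^s)$.

\smallskip\noindent
\textup{(i)} For some $T>0$, the equation \eqref{vMF} has a unique solution in $L^2(\Omega;C([0,T];\HH^s))$. For any $T$, a solution in this class belongs to $L^p(\Omega;C([0,T];\HH^s))$.

\smallskip\noindent
\textup{(ii)} If $s>\frac12$, the solution exists for every $T>0$.
\end{theorem}

These statements contain \cite[Theorems 1.1, 1.2, and 1.9\,(i)]{LLO}, whose global parts require $s>\frac45$ and, for \eqref{vMF}, $p=2$.

\begin{definition}
We set $\|y_j\|_{\A_N}=(\frac1N\sum_{j=1}^N y_j^2)^{1/2}$. Random variables $X_N\ge0$ are \emph{bounded in probability} if $\lim_{L\to\infty}\limsup_{N\to\infty}\PP(X_N>L)=0$. They \emph{tend to $0$ in probability at the rate $N^{-\frac12}$} if $N^{\frac12}X_N$ is bounded in probability.
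\end{definition}

The following is the main theorem.

\begin{theorem}\label{THM:conv1}
Let $\frac12\le s<1$ and $T>0$. Suppose that the pairs $(\vec v_j(0),Z_j)$, $j\in\N$, are i.i.d.\ and that $\vec v_j(0)\in L^2(\Omega;\HH^s)$. If $s=\frac12$, suppose also that the solutions $v_j$ of \eqref{vMF} exist on $[0,T]$. Given any $\HH^s$-valued random initial data $\vec v_{N,j}(0)$ for \eqref{vN}, set
\[
D^0_{N,j}=\|\vec v_{N,j}(0)-\vec v_j(0)\|_{\HH^s},\qquad
D_{N,j}=\|\vec u_{N,j}-\vec u_j\|_{C([0,T];\HH^s)}.
\]
Here $D_{N,j}=\infty$ if the solution of \eqref{vN} does not exist on $[0,T]$, which is possible only for $s=\frac12$.

\smallskip\noindent
\textup{(i)} If $D^0_{N,j}$, for each fixed $j$, and $\|D^0_{N,j}\|_{\A_N}$ tend to $0$ in probability, then so do $D_{N,j}$, for each fixed $j$, and $\|D_{N,j}\|_{\A_N}$.

\smallskip\noindent
\textup{(ii)} If moreover $\vec v_j(0)\in L^4(\Omega;\HH^s)$ and the assumed convergences hold at the rate $N^{-\frac12}$, then the conclusions hold at the rate $N^{-\frac12}$.
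\end{theorem}

The pairs $(\vec v_j(0),Z_j)$ are i.i.d.\ when, for instance, the data are i.i.d.\ and independent of the $Z_j$. This is the form in which the i.i.d.\ hypothesis is used in \cite[proof of Lemma 5.2]{LLO}. Theorem~\ref{THM:conv1} contains \cite[Theorem 1.6]{LLO}. There, Part (i) is proved for $s>\frac45$, while Part (ii) assumes six moments for the data and for $v_j$ on $[0,T]$; the latter bound was available only for small $T$.

The proof has three ingredients.

\smallskip\noindent
$\bullet$ \textbf{One equation.}
Both \eqref{vN} and \eqref{vMF} are equations for a family of functions indexed by a probability space, namely $\{1,\dots,N\}$ or $\Omega$, so we develop the solution theory only once. This viewpoint on mean-field limits goes back to Tanaka \cite{Tanaka}; see also \cite{CDFM}. The analogy between the two energies is already pointed out in \cite{LLO}. Our basic estimate is linear in each individual component, and this gives the higher moments in Theorem~\ref{THM:GWP2}. That \eqref{vMF} is linear once its potential is frozen is also exploited, for stationary laws, in \cite{Cz}.

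\smallskip\noindent
$\bullet$ \textbf{All truncated energies at once.}
This is the main simplification. Let $e_M^2$ be the energy of the sharp truncation of $v$ to frequencies at most $M$, and let $1-s<\beta<\frac12$. Near a putative blowup time, we propagate $e_M\le M^\beta$ for all large dyadic $M$ simultaneously. The bounds at frequencies above $M$ control the truncation error at frequency $M$ by H\"older's inequality alone. Hence we need no $I$-operator, no commutator estimates, and no iteration over a sequence of parameters.

The Gronwall argument with the quartic energy is that of Burq and Tzvetkov \cite{BT}, and the use of the logarithmic divergence of $Z_j$ on short time intervals comes from \cite{GKOT}. The bootstrap is in the spirit of frequency envelopes \cite{Tao} and of estimates with loss of regularity \cite{BC}. Without noise, Roy \cite{Roy} reached $s>\frac25$ in the scalar case by the $I$-method, also arguing near the maximal time.

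\smallskip\noindent
$\bullet$ \textbf{One residual.}
As in the classical coupling method \cite{Sznit}, the functions $v_1,\dots,v_N$ solve \eqref{vN} up to a residual. We estimate this residual as a whole rather than term by term. After conditioning on one component, it is an average of i.i.d.\ vectors in a Hilbert space.

\subsection{Large $N$ limit of the invariant Gibbs dynamics}

The Gibbs measure for \eqref{NLW} is $\vec\rho_N=\rho_N\otimes\mu_0^{\otimes N}$, where
\[
d\rho_N=\frac{e^{-V_N}\,d\mu_1^{\otimes N}}{\int e^{-V_N}\,d\mu_1^{\otimes N}},\qquad
V_N(\phi)=\frac1{4N}\sum_{j,k=1}^N\int_{\T^2}\wick{\phi_j^2\phi_k^2}\,dx;
\]
see Lemma~\ref{LEM:Nelson}. The next theorem is \cite[Theorem 1.9\,(ii) and (iii)]{LLO}.

\begin{theorem}\label{THM:conv2}
Let $Z_j=\Phi_j$.

\smallskip\noindent
\textup{(i)} Suppose that $\{\vec u_{N,j}(0)\}_{j=1}^N$ has law $\vec\rho_N$ and is independent of the noises, and that $\vec v_{N,j}(0)\in\HH^s$ almost surely for some $s>\frac12$. Then $\{\vec u_{N,j}(t)\}_{j=1}^N$ has law $\vec\rho_N$ for every $t\ge0$.

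\smallskip\noindent
\textup{(ii)} There is a probability space carrying $\phi_j^{(0)},\phi_j^{(1)},\xi_j$ as above and $H^1$-valued random variables $v^{(0)}_{N,j}$, $1\le j\le N<\infty$, with the following properties. The family $\{\phi^{(0)}_j,\phi^{(1)}_j,v^{(0)}_{N,j}\}$ is independent of the noises, the vector $\{(\phi_j^{(0)}+v^{(0)}_{N,j},\phi_j^{(1)})\}_{j=1}^N$ has law $\vec\rho_N$, and
\begin{equation}\label{coup}
\max_{1\le j\le N}\|v^{(0)}_{N,j}\|_{L^2(\Omega;H^1)}\les N^{-\frac12}.
\end{equation}

\smallskip\noindent
\textup{(iii)} Let $u_{N,j}$ be the global solution with the Gibbsian data in \textup{(ii)}, and let $\frac12\le s<1$ and $T>0$. Then $\|\vec u_{N,j}-\vec\Phi_j\|_{C([0,T];\HH^s)}$, for each fixed $j$, and its $\A_N$-norm tend to $0$ in probability at the rate $N^{-\frac12}$.
\end{theorem}

Part (iii) is a special case of Theorem~\ref{THM:conv1}. For Part (ii) we claim no new idea. Combining Nelson's estimate, uniformly in $N$, with Talagrand's inequality is the method of \cite{DS}, and symmetrizing the coupling is taken from \cite{LLO}. We include a short proof so that the argument is complete.

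\section{Notations and preliminary lemmas}

\subsection{Notations}

The torus carries the normalized Lebesgue measure, and all fields are real-valued. We put $\jb n=(m+|n|^2)^{1/2}$ and
\[
\|f\|_{H^\sigma}^2=\sum_{n\in\Z^2}\jb n^{2\sigma}|\widehat f(n)|^2,\qquad
\|(f,g)\|_{\HH^\sigma}^2=\|f\|_{H^\sigma}^2+\|g\|_{H^{\sigma-1}}^2.
\]
We abbreviate $C([0,T];X)$ to $C_TX$, and similarly for $L^q_TX$. For $t\ge t_0$, the linear energy inequality reads
\begin{equation}\label{lin}
\|\vec v(t)\|_{\HH^\sigma}\le\|\vec v(t_0)\|_{\HH^\sigma}+\int_{t_0}^t\|\LL v\|_{H^{\sigma-1}}\,dt'.
\end{equation}

The letters $K,M,M'$ always denote dyadic numbers $1,2,4,\dots$, and $\bP_K$ is the sharp projection onto $\{|n|\le K\}$. Bernstein's inequality states that $\|\bP_Kf\|_{L^\infty}\les K^{2/q}\|\bP_Kf\|_{L^q}$, uniformly in $q\ge2$. Given $\frac12\le s<1$, we fix $0<\eps\le1-s$. When $s>\frac12$, we take $\eps$ small enough for \eqref{gamma} below. The stochastic terms are measured in the separable Banach space $\B$ with norm
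\[
\|Z\|_\B=\sum_K K^{-\eps}\|\bP_KZ\|_{L^\infty}.
\]
Implicit constants may depend on $m$, $s$, and $\eps$, but never on $N$.

\subsection{Product estimates}

\begin{lemma}\label{LEM:prod}
Let $\frac12\le s<1$. Multiplication by trigonometric polynomials extends continuously, with
\begin{align}
\|f_1f_2f_3\|_{H^{s-1}}&\les\|f_1\|_{H^{1/2}}\|f_2\|_{H^{1/2}}\|f_3\|_{H^s},\label{prod1}\\
\|f_1f_2Z\|_{H^{s-1}}&\les\|f_1\|_{H^{1/2}}\|f_2\|_{H^{1/2}}\|Z\|_\B.\label{prod2}
\end{align}
\end{lemma}

\begin{proof}
The bound \eqref{prod1} follows from duality, H\"older's inequality, and the embeddings $H^{1/2}\subset L^4$, $H^s\subset L^{2/(1-s)}$, and $H^{1-s}\subset L^{2/s}$.

For \eqref{prod2}, take trigonometric polynomials with $\|f_1\|_{H^{1/2}}=\|f_2\|_{H^{1/2}}=\|f_3\|_{H^{1-s}}=1$, and set $G_K=\prod_{i=1}^3\bP_Kf_i$. The difference $G_{2K}-G_K$ has frequencies at most $6K$. It is a sum of three products, each containing one factor $(\bP_{2K}-\bP_K)f_i$. Place this factor in $L^2$ and the other two in $L^4$. Since $\|\bP_{2K}f_3\|_{H^{1/2}}\les K^{s-\frac12}$, we get $\|G_{2K}-G_K\|_{L^1}\les K^{s-1}$. Hence
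\[
|\jb{Z,f_1f_2f_3}|\les\|\bP_4Z\|_{L^\infty}+\sum_K K^{s-1}\|\bP_{8K}Z\|_{L^\infty}\les\|Z\|_\B.\qedhere
\]
\end{proof}

Taking $f_1=1$ or $f_1=f_2=1$ covers the terms of lower degree. Being continuous extensions of the product with smooth functions, these products agree with the ones in \cite{LLO}.

\subsection{Stochastic convolutions and their Wick powers}

For jointly Gaussian centered variables, $\wick{g_1\cdots g_\ell}$ is the projection of the product onto the $\ell$th Wiener chaos. It is multilinear and factorizes over independent variables, and $\wick{g^\ell}$ is the Hermite polynomial with variance parameter $\E[g^2]$. We use Nelson's hypercontractivity \cite[Theorem I.22]{Simon}: if $X$ lies in the sum of the chaoses of order at most $\ell$, then
\begin{equation}\label{hyp}
\|X\|_{L^p(\Omega)}\le(p-1)^{\ell/2}\|X\|_{L^2(\Omega)},\qquad p\ge2.
\end{equation}
The next lemma is standard (compare \cite{GKO,GKOT}).

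\begin{lemma}\label{LEM:sto}
Let $T>0$.

\smallskip\noindent
\textup{(i)} There is $\delta>0$ such that, for $\ell\le4$ and every finite $p$, the fields $\wick{\bP_MZ_{j_1}\cdots\bP_MZ_{j_\ell}}$ converge in $L^p(\Omega;C_T\B)$ at the rate $M^{-\delta}$. The rate and the norm of the limit $\wick{Z_{j_1}\cdots Z_{j_\ell}}$ are uniform in the indices.

\smallskip\noindent
\textup{(ii)} We have $\E[(\bP_KZ_j(t,x))^2]\les\log(2K)$, and almost surely
\[
\sup_K\frac{\|\bP_KZ_j\|_{L^2_TL^\infty_x}}{\log(2K)}<\infty.
\]
\end{lemma}

\begin{proof}
The law of $\vec\Phi_j(t)$ is $\mu_1\otimes\mu_0$ for all $t$, and $\Phi_j-\Psi_j$ is independent of $\Psi_j$. Thus, for either choice of $Z_j$,
\begin{equation}\label{var}
\E|\widehat Z_j(t,n)|^2\le\jb n^{-2},\qquad
\E|\widehat Z_j(t,n)-\widehat Z_j(t',n)|^2\le\min\big(4\jb n^{-2},|t-t'|^2\big).
\end{equation}

(i) Put $\delta=\eps/20$. Let $g_1,\dots,g_\ell$ be jointly Gaussian centered trigonometric polynomials with a translation invariant joint law, such that $\E|\widehat g_i(n)|^2\le c_i^2\jb n^{4\delta-2}$. Let $G=\wick{g_1\cdots g_\ell}$. Wick's formula gives
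\[
\E|\bP_KG(x)|^2\le\ell!\sum_{|n_1+\dots+n_\ell|\le K}\,\prod_{i=1}^\ell c_i^2\jb{n_i}^{4\delta-2}\les K^{16\delta}\prod_{i=1}^\ell c_i^2.
\]
Here we used that $\jb\cdot^{\alpha-2}*\jb\cdot^{\alpha'-2}\les\jb\cdot^{\alpha+\alpha'-2}$ on $\Z^2$ for $\alpha,\alpha'>0$ with $\alpha+\alpha'<2$. For large $p$, Bernstein's inequality and \eqref{hyp} then give
\[
\|G\|_{L^p(\Omega;\B)}\les_p\sum_K K^{-\eps+\frac2p+8\delta}\prod_i c_i\les\prod_i c_i.
\]
By \eqref{var}, we may take $c_i\les1$ for $\bP_MZ_j(t)$, $c_i\les M^{-2\delta}$ for $(\bP_{M'}-\bP_M)Z_j(t)$ with $M'\ge M$, and $c_i\les|t-t'|^{2\delta}$ for $\bP_M(Z_j(t)-Z_j(t'))$. By multilinearity, the difference $D$ of the Wick products at levels $M'$ and $M$ satisfies
\[
\|D(t)\|_{L^p(\Omega;\B)}\les M^{-2\delta},\qquad
\|D(t)-D(t')\|_{L^p(\Omega;\B)}\les M^{-\delta}|t-t'|^{\delta}.
\]
Kolmogorov's continuity criterion, with $p\delta>1$, yields $\|D\|_{L^p(\Omega;C_T\B)}\les M^{-\delta}$. The product at level $M=1$ is bounded in the same way.

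(ii) The first bound follows from \eqref{var}. With $q=2+\log K$, it implies $\|\bP_KZ_j(t,x)\|_{L^q(\Omega)}\le Cq$. By Markov's inequality,
\[
\PP\big(\|\bP_KZ_j\|_{L^q([0,T]\times\T^2)}>eCq\big)\le Te^{-q}\le T/K.
\]
We conclude by the Borel--Cantelli lemma and Bernstein's inequality, since $K^{2/q}\le e^2$.
\end{proof}

\section{Well-posedness of the model and of the mean-field equation}

Let $(\Lambda,\pi)$ be a probability space, whose points $a,b$ we call labels. For a function $y\ge0$ on $\Lambda$, we write $\bar y=\|y\|_{L^2(\pi)}$. A family $v=\{v_a\}_{a\in\Lambda}$ of functions on $\T^2$ is viewed as an $L^2(\pi)$-valued function. Thus $|v(x)|$ denotes its norm in $L^2(\pi)$, and $\|v\|_{L^q}$, $\|v\|_{H^\sigma}$, and $\|\vec v\|_{\HH^\sigma}$ are the corresponding vector-valued norms. Minkowski's inequality, and the Cauchy--Schwarz inequality for the Fourier series, give
\begin{equation}\label{emb}
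\|v\|_{L^4}\les\|v\|_{H^{1/2}},\qquad
\|\bP_Kv\|_{L^\infty}\les\min\big(K\|\bP_Kv\|_{L^2},\,K^\eps\|\bP_Kv\|_{H^1}\big).
\end{equation}

Fix $T>0$. An \emph{enhanced data set} consists of $Z_a,Y_a,Q_{ab},W_{ab}\in C_T\B$, measurable in the labels. With all norms taken in $C_T\B$, we set
\[
\zeta_a=1+\|Z_a\|+\|Y_a\|,\qquad
\theta_{ab}=\|Q_{ab}\|+\|W_{ab}\|,\qquad
\kappa_a=\zeta_a+\Big(\int\theta_{ab}^2\,d\pi(b)\Big)^{\frac12},
\]
and we assume that $\bar\kappa<\infty$. Define
\[
F_{ab}(f,g)=(g^2+2Z_bg+Y_b)f+g^2Z_a+2Q_{ab}\,g+W_{ab},\qquad
F_a(v)=\int F_{ab}(v_a,v_b)\,d\pi(b).
\]
We study the deterministic equation
\begin{equation}\label{eq}
\LL v_a=-F_a(v),\qquad a\in\Lambda,
\end{equation}
for $\vec v$ in the space $X^s(I)=L^2(\pi;C(I;\HH^s))$, where $I\subset[0,T]$ is a compact interval.

\subsection{Local well-posedness and stability}

Lemma~\ref{LEM:prod} gives $\|F_a(0)\|_{H^{s-1}}\les\kappa_a$ and
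\begin{equation}\label{pair}
\|F_{ab}(f,g)\|_{H^{s-1}}\les(\zeta_a+\|f\|_{H^s})(\zeta_b+\|g\|_{H^s})^2+\theta_{ab}(1+\|g\|_{H^s}).
\end{equation}
The difference $F_{ab}(v_a,v_b)-F_{ab}(v'_a,v'_b)$ equals
\[
(v_b^2+2Z_bv_b+Y_b)(v_a-v_a')+\big\{(v_b+v_b')(v_a'+Z_a)+2Z_bv_a'+2Q_{ab}\big\}(v_b-v_b').
\]
Apply Lemma~\ref{LEM:prod} and the Cauchy--Schwarz inequality in $b$. With $B=\bar\kappa+\|v\|_{H^{1/2}}+\|v'\|_{H^{1/2}}$, we obtain our basic estimate, valid at each time:
\begin{equation}\label{Lip}
\|F_a(v)-F_a(v')\|_{H^{s-1}}\les B^2\|v_a-v'_a\|_{H^s}+B\big(\kappa_a+\|v_a'\|_{H^s}\big)\|v-v'\|_{H^{1/2}}.
\end{equation}

\begin{proposition}\label{PROP:LWP}
Let $\frac12\le s<1$ and $\vec v(0)\in L^2(\pi;\HH^s)$.

\smallskip\noindent
\textup{(i)} The equation \eqref{eq} has a unique maximal solution. As long as it exists,
\begin{equation}\label{tame}
\|\vec v_a\|_{C_t\HH^s}\le\big(\kappa_a+\|\vec v_a(0)\|_{\HH^s}\big)\exp\Big(Ct\big(\bar\kappa+\|v\|_{C_tH^{1/2}}\big)^2\Big).
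\end{equation}
Either $\vec v\in X^s([0,T])$, or the maximal interval is $[0,T_*)$ with $T_*\le T$, and $\|v(t)\|_{H^{1/2}}$ is unbounded on it.

\smallskip\noindent
\textup{(ii)} Let $\vec v\,'\in X^s([0,T])$ satisfy $\LL v'_a=-F_a(v')+r_a$. Let $A_a\ge\kappa_a+\|v'_a\|_{C_TH^s}$, and set
\[
d_a=\|\vec v_a(0)-\vec v\,'_a(0)\|_{\HH^s}+\|r_a\|_{L^1_TH^{s-1}},\qquad
\Gamma=\exp(C_0T\bar A^2),
\]
where $C_0$ depends only on $m,s,\eps$. If $\Gamma\bar d\le1$, then $v$ exists on $[0,T]$ and
\begin{equation}\label{stab}
\|\vec v_a-\vec v\,'_a\|_{C_T\HH^s}\le\Gamma\,(d_a+A_a\bar d\,).
\end{equation}
\end{proposition}

\begin{proof}
(i) By \eqref{lin} and \eqref{Lip}, the Duhamel map is Lipschitz on the ball of radius $R$ in $X^s(I)$, with constant $C|I|(\bar\kappa+R)^2$. The contraction principle gives a solution from any initial time, with a lifespan bounded below in terms of $\bar\kappa$ and the norm of the data. Any two solutions lie in a common ball, so the same estimate gives uniqueness.

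Taking $v'=0$ in \eqref{Lip}, we find $\|F_a(v)\|_{H^{s-1}}\les B^2(\kappa_a+\|v_a\|_{H^s})$, and Gronwall's inequality yields \eqref{tame}. If $\|v(t)\|_{H^{1/2}}$ stays bounded, then so does $\|\vec v(t)\|_{\HH^s}$ by \eqref{tame}, and the solution extends.

(ii) Let $y_a(t)=\|\vec v_a-\vec v\,'_a\|_{C_t\HH^s}$. As long as $\bar y\le2$, we have $B\les\bar A$, and hence
\begin{equation}\label{gron}
y_a(t)\le d_a+C\int_0^t\big(\bar A^2y_a+\bar AA_a\bar y\big)\,dt'.
\end{equation}
Take $C_0=4C$. Taking the $L^2(\pi)$-norm and applying Gronwall's inequality gives $\bar y\le e^{2CT\bar A^2}\bar d\le1$. By continuity, this bound holds on the whole maximal interval, which is therefore $[0,T]$. Inserting it in \eqref{gron} and applying Gronwall's inequality again proves \eqref{stab}.
\end{proof}

\begin{remark}\label{REM:trunc}
The proof uses only \eqref{Lip} and the bound on $F_a(0)$. Since $\bP_M$ is a contraction on every $H^\sigma$, the proposition also holds, uniformly in $M$, for the nonlinearity $\bP_MF(\bP_M\,\cdot\,)$.
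\end{remark}

\subsection{Global well-posedness}

Given $\frac12<s<1$, fix $\beta\in(1-s,\frac12)$, and let $\eps$ be so small that
\begin{equation}\label{gamma}
\gamma:=\max\Big(1-s,\ \frac\beta2+\eps,\ 3\beta-1+2\eps\Big)<\beta.
\end{equation}

\begin{proposition}\label{PROP:GWP}
Let $\frac12<s<1$. Suppose that, for some $R<\infty$, the $L^2(\pi)$-valued function $Z$ satisfies
\begin{equation}\label{log}
\|\bP_KZ\|_{L^2_TL^\infty_x}\le R\log(2K)\qquad\text{for all }K.
\end{equation}
Then, for any data in $L^2(\pi;\HH^s)$, the solution of \eqref{eq} exists on $[0,T]$.
\end{proposition}

\begin{proof}
Suppose instead that the maximal interval is $[0,T_*)$. In this proof, constants may depend on $\bar\kappa$ and $\beta$, and $\jb{\cdot,\cdot}$ is the pairing of $L^2(\T^2;L^2(\pi))$. Set
\[
w_K=\bP_Kv,\qquad e_K^2=1+\|\vec w_K\|_{\HH^1}^2+\tfrac12\|w_K\|_{L^4}^4.
\]
Each $e_K$ is a $C^1$ function of time, and \eqref{emb} gives
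\begin{equation}\label{e0}
e_K(t)\les K^{1-s}\big(1+\|\vec v(t)\|_{\HH^s}\big)^2.
\end{equation}

\smallskip\noindent
$\bullet$ \textbf{Step 1: Pointwise bounds.}
Let $F^K$ denote $F$ with $Z,Y,Q,W$ replaced by their images under $\bP_{8K}$. If $h$ and $w$ have frequencies at most $2K$, then
\begin{equation}\label{supp}
\jb{h,F(w)}=\jb{h,F^K(w)},
\end{equation}
because each of $Z,Y,Q,W$ is tested against a product of at most three such factors. At each point $(t,x)$, we have
\[
F^K(w)=|w|^2w+2(\bP_{8K}Z,w)_{L^2(\pi)}\,w+|w|^2\,\bP_{8K}Z+\mathsf Sw+\mathsf b.
\]
Here $\mathsf S$ is a linear operator on $L^2(\pi)$ built from $Y$ and $Q$, and $\mathsf b\in L^2(\pi)$ is built from $W$. The definitions of $\B$ and $\kappa$ give $|\bP_{8K}Z|+\|\mathsf S\|+|\mathsf b|\les K^\eps$. Therefore
\begin{align}
\big|F^K(w)-|w|^2w\big|&\les|\bP_{8K}Z|\,|w|^2+K^\eps(1+|w|),\label{pt1}\\
|F^K(w)-F^K(w')|&\les\big(|w|^2+|w'|^2+K^{2\eps}\big)|w-w'|.\label{pt2}
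\end{align}

\smallskip\noindent
$\bullet$ \textbf{Step 2: A differential inequality.}
Suppose that, at some time and for some $M$,
\begin{equation}\label{boot}
e_K\le K^\beta\qquad\text{for all }K\ge M.
\end{equation}
We claim that at this time, with $C_1$ independent of the time and of $M$,
\begin{equation}\label{ode}
\tfrac{d}{dt}e_M\le C_1\|\bP_{8M}Z\|_{L^\infty}\,e_M+C_1M^\gamma.
\end{equation}
Let $h=\dt w_M$, so that $\|h\|_{L^2}\le e_M$. Since $\bP_Mh=h$, the equation gives
\[
e_M\tfrac d{dt}e_M=-\|h\|_{L^2}^2-\big\langle h,F(w_M)-|w_M|^2w_M\big\rangle-\sum_{K\ge M}\big\langle h,F(w_{2K})-F(w_K)\big\rangle.
\]
The series telescopes to $\jb{h,F(v)-F(w_M)}$ by \eqref{Lip}. We have $\|w_M\|_{L^2}^2\le\|w_M\|_{L^4}^2\les e_M\le M^\beta$. Hence, by \eqref{supp} and \eqref{pt1}, the second term on the right is at most a constant times
\[
e_M\big(\|\bP_{8M}Z\|_{L^\infty}e_M+M^{\frac\beta2+\eps}\big).
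\]

To estimate the series, let $z=\sum_{K\ge M}|w_{2K}-w_K|$, so that $|w_K|\le|w_M|+z$ for $K\ge M$. By \eqref{boot}, we have $\|w_{2K}-w_K\|_{H^\sigma}\les K^{\beta+\sigma-1}$ for $\sigma=0,\frac12$. Since $\beta<\frac12$, it follows from \eqref{emb} that
\[
\|z\|_{L^4}\les M^{\beta-\frac12},\qquad\|w_M\|_{L^\infty}\les M^{\beta+\eps},\qquad\|h\|_{L^\infty}\les Me_M.
\]
By \eqref{supp}, \eqref{pt2}, and H\"older's inequality, the $K$th term of the series is at most a constant times
\begin{align*}
&\int_{\T^2}|h|\,\big(|w_M|^2+K^{2\eps}+z^2\big)\,|w_{2K}-w_K|\,dx\\
&\qquad\le\Big(\|h\|_{L^2}\big(\|w_M\|_{L^\infty}^2+K^{2\eps}\big)+\|h\|_{L^\infty}\|z\|_{L^4}^2\Big)\|w_{2K}-w_K\|_{L^2}\\
&\qquad\les e_M\big(M^{2\beta+2\eps}+K^{2\eps}\big)K^{\beta-1}.
\end{align*}
By \eqref{gamma}, the sum over $K\ge M$ is $\les e_MM^{3\beta-1+2\eps}\le e_MM^\gamma$. This proves \eqref{ode}.

\smallskip\noindent
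$\bullet$ \textbf{Step 3: Conclusion.}
Choose $t_0\in[0,T_*)$ with $C_1R\,(T_*-t_0)^{\frac12}\le\frac12(\beta-\gamma)$. For $M_0$ to be chosen, set
\[
\Theta(t)=\sup_{M\ge M_0}M^{-\beta}e_M(t).
\]
By \eqref{e0}, $M^{-\beta}e_M$ tends to $0$ locally uniformly on $[0,T_*)$. Hence the supremum is attained, $\Theta$ is continuous, and $\Theta(t_0)<1$ for large $M_0$.

Suppose that $t_1\in(t_0,T_*)$ is the first time after $t_0$ at which $\Theta=1$. Then $e_M(t_1)=M^\beta$ for some $M\ge M_0$, and \eqref{boot} holds on $[t_0,t_1]$. Gronwall's inequality, with \eqref{ode}, \eqref{log}, and \eqref{e0}, gives
\[
M^\beta=e_M(t_1)\le\big(e_M(t_0)+C_1TM^\gamma\big)(16M)^{\frac{\beta-\gamma}2}\le C_2M^{\frac{\beta+\gamma}2},
\]
where $C_2$ depends on $\|\vec v(t_0)\|_{\HH^s}$ but not on $M_0$ or $M$. For large $M_0$, this is impossible. Thus $\Theta<1$ on $[t_0,T_*)$, and on this interval
\[
\|v\|_{H^{1/2}}\les M_0^\beta+\sum_{K\ge M_0}K^{\beta-\frac12}\les M_0^\beta.
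\]
This contradicts Proposition~\ref{PROP:LWP}\,(i).
\end{proof}

\subsection{Proofs of Theorems \ref{THM:GWP1} and \ref{THM:GWP2}}\label{SUBSEC:GWP}

For Theorem~\ref{THM:GWP1}, let $\pi$ be the uniform measure on $\Lambda=\{1,\dots,N\}$, and take
\[
Y_j=\wick{Z_j^2}\,,\qquad Q_{jk}=\wick{Z_kZ_j}\,,\qquad W_{jk}=\wick{Z_k^2Z_j}\,.
\]
Then \eqref{eq} is \eqref{vN}. By Lemma~\ref{LEM:sto}, almost surely, $\bar\kappa<\infty$ and \eqref{log} hold for every $T\in\N$. Propositions~\ref{PROP:LWP} and~\ref{PROP:GWP} give the theorem.

For Theorem~\ref{THM:GWP2}, take $(\Lambda,\pi)=(\Omega,\PP)$, $Z_a=Z_j(a)$, and $Y_a=\wick{Z_a^2}$\,. On $\Omega\times\Omega$, the fields $Z_a$ and $Z_b$ are independent copies, and we let $Q_{ab}=Z_bZ_a$ and $W_{ab}=\wick{Z_b^2}\,Z_a$ be their Wick products. We have $\int Y_b\,d\pi(b)=0$ and $\int W_{ab}\,d\pi(b)=0$, since this holds for the truncated fields. Hence \eqref{eq} is \eqref{vMF}. By Lemma~\ref{LEM:sto}, $\kappa\in L^p(\pi)$ for every finite $p$. Moreover, $|\bP_KZ(t,x)|\les(\log2K)^{1/2}$, so \eqref{log} holds. Propositions~\ref{PROP:LWP} and~\ref{PROP:GWP} give existence and uniqueness. The exponential in \eqref{tame} does not depend on the label, so taking the $L^p(\pi)$-norm of \eqref{tame} gives the moment bound. \qed

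\section{Mean-field limit of the hyperbolic $O(N)$ linear sigma model}

We work under the hypotheses of Theorem~\ref{THM:conv1}. Constants may now depend on $T$ and on the common law of $\Xi_j=(\vec v_j(0),Z_j)$.

\subsection{Law of large numbers}

First, $v_j$ is a measurable function of $\Xi_j$, and this function does not depend on $j$. Indeed, consider \eqref{eq} on $\Lambda=\HH^s\times C_T\B$, with $\pi$ the law of $\Xi_j$ and with the enhanced data set defined as in the proof of Theorem~\ref{THM:GWP2}. Its maximal solution, evaluated at $a=\Xi_j$, solves \eqref{vMF} and has the same norms. By Proposition~\ref{PROP:LWP}\,(i), it therefore exists on $[0,T]$ and equals $v_j$.

Let $f_{jk}=F_{jk}(v_j,v_k)$, regarded as an element of the Hilbert space $L^2_TH^{s-1}$, whose norm we denote by $\|\cdot\|$. The equation \eqref{vMF} says that $\LL v_j=-g_j$, where $g_j=\E[f_{jk}\,|\,\Xi_j]$ for any $k\ne j$. Thus $v_1,\dots,v_N$ solve \eqref{vN} up to a residual:
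\begin{equation}\label{res}
\LL v_j=-\frac1N\sum_{k=1}^N F_{jk}(v_j,v_k)+r_{N,j},\qquad
r_{N,j}=\frac1N\sum_{k=1}^N(f_{jk}-g_j).
\end{equation}

Let $\zeta_j$ and $\theta_{jk}$ be associated with the enhanced data set of \eqref{vN}. All their moments are bounded, uniformly in $j$ and $k$. Set
\begin{gather*}
\lambda_j=\zeta_j+\|v_j\|_{C_TH^s},\qquad c_j=\E[\theta_{jk}^2\,|\,\Xi_j]^{\frac12}\quad(k\ne j),\\
A_{N,j}=\lambda_j+c_j+\Big(\frac1N\sum_{k=1}^N\theta_{jk}^2\Big)^{\frac12},\qquad\bar A_N=\|A_{N,j}\|_{\A_N}\ge1.
\end{gather*}
Since $\lambda_1\in L^2(\Omega)$, the family $\{A_{N,1}^2\}_{N\in\N}$ is uniformly integrable. By symmetry, $\E[A_{N,j}^2]=\E[\bar A_N^2]\les1$. From \eqref{pair} and the Cauchy--Schwarz inequality, we have
\begin{equation}\label{fjk}
\|f_{jk}\|\les\lambda_j\lambda_k^2+\theta_{jk}\lambda_k,\qquad
\|g_j\|\les\lambda_j+c_j,\qquad
\|r_{N,j}\|\les A_{N,j}\bar A_N^2.
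\end{equation}
The last bound suggests dividing the residual by $\bar A_N^2$. This normalization is what allows us to work with only two moments.

\begin{lemma}\label{LEM:LLN}
Let $\eta_N^2=\E\big[\bar A_N^{-4}\|r_{N,1}\|^2\big]$. Then $\eta_N\to0$. If $\vec v_1(0)\in L^4(\Omega;\HH^s)$, then $\eta_N\les N^{-\frac12}$.
\end{lemma}

\begin{proof}
Write
\begin{equation}\label{split}
r_{N,1}=\frac1N(f_{11}-g_1)+\frac1N\sum_{k=2}^N(f_{1k}-g_1).
\end{equation}
Conditionally on $\Xi_1$, the terms of the last sum are i.i.d.\ and centered, and they are integrable by \eqref{fjk}. Averages of i.i.d.\ centered integrable vectors in a separable Banach space tend to $0$ almost surely \cite[Corollary 7.10]{LT}. Hence $r_{N,1}\to0$ almost surely. Since $\bar A_N^{-4}\|r_{N,1}\|^2\les A_{N,1}^2$ is uniformly integrable, $\eta_N\to0$.

If the data have four moments, then $\lambda_j\in L^4(\Omega)$ by Theorem~\ref{THM:GWP2}\,(i). By \eqref{fjk} and the independence of $\lambda_1$ and $\lambda_2$, we get $\E\|f_{12}\|^2<\infty$. The terms of the last sum in \eqref{split} are then orthogonal in $L^2(\Omega;L^2_TH^{s-1})$, and together they contribute $O(N^{-\frac12})$ to $\eta_N$. For the first term, \eqref{fjk} and $\lambda_1\le N^{\frac12}\bar A_N$ give
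\[
N^{-1}\bar A_N^{-2}\|f_{11}-g_1\|\les N^{-\frac12}(\lambda_1^2+\theta_{11}+c_1),
\]
which is also $O(N^{-\frac12})$ in $L^2(\Omega)$.
\end{proof}

\subsection{Proof of Theorem \ref{THM:conv1}}

Apply Proposition~\ref{PROP:LWP}\,(ii) on $\Lambda=\{1,\dots,N\}$, with $v'_j=v_j$, the residual \eqref{res}, and $A_j=A_{N,j}$. Then
\[
d_{N,j}=D^0_{N,j}+\|r_{N,j}\|_{L^1_TH^{s-1}}\le D^0_{N,j}+T^{\frac12}\|r_{N,j}\|,\qquad
\Gamma_N=\exp(C_0T\bar A_N^2).
\]
The random variables $A_{N,j}$, $\bar A_N$, and $\Gamma_N$ are bounded in probability. By symmetry, each $\bar A_N^{-2}\|r_{N,j}\|$, as well as the $\A_N$-norm of these quantities, has $L^2(\Omega)$-norm equal to $\eta_N$. By Lemma~\ref{LEM:LLN} and the hypotheses on the data, $d_{N,j}$ (for fixed $j$) and $\bar d_N=\|d_{N,j}\|_{\A_N}$ tend to $0$ in probability. In Part (ii), they do so at the rate $N^{-\frac12}$.

In particular, the event $\{\Gamma_N\bar d_N\le1\}$ has probability tending to $1$. On this event, the solution of \eqref{vN} exists on $[0,T]$. Since $u_{N,j}-u_j=v_{N,j}-v_j$, the bound \eqref{stab} gives
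\[
D_{N,j}\le\Gamma_N\big(d_{N,j}+A_{N,j}\bar d_N\big),\qquad
\|D_{N,j}\|_{\A_N}\le\Gamma_N(1+\bar A_N)\,\bar d_N.
\]
Both parts of the theorem follow. \qed

\section{Mean-field limit of invariant Gibbs dynamics}

In this section $Z_j=\Phi_j$, and $\sigma_M=\sum_{|n|\le M}\jb n^{-2}$ is the variance of $\bP_M\Phi_j(t,x)$.

\subsection{On the Gibbsian initial data}

Let $V_{N,M}$ be defined as $V_N$, with $\bP_M\phi_j$ in place of $\phi_j$. The following is Nelson's argument \cite{Nelson}; its uniformity in $N$ is used in \cite{DS}.

\begin{lemma}\label{LEM:Nelson}
As $M\to\infty$, $V_{N,M}$ converges to a limit $V_N$ in $L^2(\mu_1^{\otimes N})$, and $e^{-V_{N,M}}\to e^{-V_N}$ in $L^1(\mu_1^{\otimes N})$. The density $h_N=d\rho_N/d\mu_1^{\otimes N}$ satisfies $\sup_N\int h_N^2\,d\mu_1^{\otimes N}<\infty$.
\end{lemma}

\begin{proof}
With $q_j=\bP_M\phi_j(x)$, expanding the Hermite polynomials gives
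\[
\sum_{j,k=1}^N\wick{q_j^2q_k^2}=\Big(\sum_{j=1}^N q_j^2-(N+2)\sigma_M\Big)^2-2(N+2)\sigma_M^2.
\]
Hence $V_{N,M}\ge-\frac32\sigma_M^2\ge-C(\log2M)^2$. Terms of $V_{N,M'}-V_{N,M}$ that correspond to different sets $\{j,k\}$ are orthogonal. By Lemma~\ref{LEM:sto}\,(i) at $t=0$ and \eqref{hyp}, it follows that
\[
\|V_{N,M'}-V_{N,M}\|_{L^p}\les p^2M^{-\delta},\qquad M'\ge M,\quad p\ge2.
\]
Thus $V_N$ exists. Markov's inequality, with $p$ a small multiple of $M^{\delta/2}$, gives
\[
\mu_1^{\otimes N}\big(V_{N,M'}<-C(\log2M)^2-1\big)\les\exp(-cM^{\delta/2})
\]
for all $M$ and $M'$; the event is empty when $M'\le M$. Summing over $M$, we see that $e^{-V_{N,M'}}$ is bounded in $L^2$, uniformly in $N$ and $M'$. This gives the convergence in $L^1$ and, by Fatou's lemma, a uniform $L^2$-bound on $e^{-V_N}$. Finally, $V_N$ has mean zero, so $\int e^{-V_N}d\mu_1^{\otimes N}\ge1$ by Jensen's inequality.
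\end{proof}

We use Talagrand's inequality \cite{Tala} in the form given in \cite{FU}. Let $\mu$ be a centered Gaussian measure on a separable Banach space, with Cameron--Martin space $H$, and let $h\mu$ be a probability measure. Then
\[
\inf\E\|\phi-\psi\|_H^2\le2\int h\log h\,d\mu,
\]
where the infimum is over all couplings of $\phi\sim\mu$ and $\psi\sim h\mu$.

\begin{proof}[Proof of Theorem \ref{THM:conv2}\,\textup{(ii)}]
Since $h\log h\le h^2$, Lemma~\ref{LEM:Nelson} and Talagrand's inequality give, for each $N$, a coupling of $\phi\sim\mu_1^{\otimes N}$ and $\psi\sim\rho_N$ with
\[
\sum_{j=1}^N\E\|\phi_j-\psi_j\|_{H^1}^2\le C.
\]
Permute the components of both vectors by the same independent uniform permutation. The marginals are unchanged, and now $\E\|\phi_j-\psi_j\|_{H^1}^2\le C/N$ for every $j$.

Next, take a product space carrying $\phi_j^{(0)}$, $\phi_j^{(1)}$, $\xi_j$, and independent uniform variables $U_N$, $N\in\N$. By the transfer theorem \cite[Theorem 6.10]{Kal}, there is a measurable function $\psi_N$ of $\phi^{(0)}_1,\dots,\phi^{(0)}_N$ and $U_N$ such that $(\{\phi_j^{(0)}\}_{j=1}^N,\psi_N)$ has the law of the symmetrized coupling. Then $v^{(0)}_{N,j}=\psi_{N,j}-\phi_j^{(0)}$ has all the stated properties.
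\end{proof}

\subsection{Invariance and convergence of the Gibbs dynamics}

\begin{proof}[Proof of Theorem \ref{THM:conv2}\,\textup{(i)}]
We use the usual Galerkin approximation, as in \cite{GKOT}. Fix $N$ and $0\le t\le T$, assume without loss of generality that $s<1$, and drop $N$ from the notation for solutions. Let $u^M$ have the same initial data as $u$ and solve
\begin{equation}\label{Gal}
\LL u^M_j=-\frac1N\sum_{k=1}^N\bP_M\big(\wick{(\bP_Mu^M_k)^2\,\bP_Mu^M_j}\big)+\sqrt2\,\xi_j,
\end{equation}
where the Hermite polynomials have variance parameter $\sigma_M$.

The modes $|n|>M$ evolve linearly and preserve their Gaussian law. Independently, $q=\bP_Mu^M$ solves a finite-dimensional Langevin equation $\ddot q+\dot q+\nabla U(q)=\sqrt2\,\dot{\mathrm B}$. Here $\mathrm B$ is a standard Brownian motion for the $L^2$ inner product, and
\[
U(q)=\frac12\sum_{j=1}^N\|q_j\|_{H^1}^2+V_{N,M}(q)
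\]
is a polynomial that grows at least quadratically. It is classical that such an equation does not explode and preserves $e^{-U(q)-|\dot q|^2/2}\,dq\,d\dot q$; see \cite[Section 6.1]{Pav}. Hence \eqref{Gal} preserves the probability measure $\vec\rho_{N,M}$ defined as $\vec\rho_N$, with $V_{N,M}$ in place of $V_N$. Markov kernels contract the total variation distance, so Lemma~\ref{LEM:Nelson} gives
\begin{equation}\label{TV}
\big\|\mathrm{Law}(\vec u^M(t))-\vec\rho_N\big\|_{\mathrm{TV}}\le2\|\vec\rho_{N,M}-\vec\rho_N\|_{\mathrm{TV}}\longrightarrow0.
\end{equation}

By the binomial formula for Hermite polynomials, $v^M=u^M-\Phi$ solves \eqref{eq} with the nonlinearity $\bP_MF^{(M)}(\bP_M\,\cdot\,)$, where $F^{(M)}$ is built from the Wick products of the fields $\bP_M\Phi_j$. The global solution $v$ of \eqref{vN} solves the same equation up to the residual
\[
\bP_MF^{(M)}(\bP_Mv)-F(v).
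\]
This residual tends to $0$ in $C_TH^{s-1}$ in probability, by Lemmas~\ref{LEM:prod} and~\ref{LEM:sto}, because $\bP_Mv\to v$ in $C_TH^s$ and $\bP_MF(v)\to F(v)$ in $C_TH^{s-1}$. The norms of the truncated enhanced data sets are bounded in probability. By Proposition~\ref{PROP:LWP}\,(ii) and Remark~\ref{REM:trunc}, $\vec u^M(t)-\vec u(t)\to0$ in $(\HH^s)^N$ in probability. Together with \eqref{TV}, this shows that $\vec u(t)$ has law $\vec\rho_N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:conv2}\,\textup{(iii)}]
The data $(v_{N,j}^{(0)},0)$ belong to $\HH^1$, so the solution of \eqref{vN} is global by Theorem~\ref{THM:GWP1}. The function $v_j\equiv0$, that is, $u_j=\Phi_j$, solves \eqref{vMF} for all times. By \eqref{coup}, both $D^0_{N,j}$ and $\|D^0_{N,j}\|_{\A_N}$ are $O(N^{-\frac12})$ in $L^2(\Omega)$. The claim now follows from Theorem~\ref{THM:conv1}\,(ii).
\end{proof}

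\end{document}
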